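# Craig Interpolation for Bi-Intermediate Logics of Trees and of Bounded Posets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which logics have Craig interpolation in two families of extensions of bi-intuitionistic logic. Among the continuum many extensions of the bi-intuitionistic Gödel–Dummett logic there are exactly five. One of them is the logic of finite binary co-trees. Its order dual has interpolation although its intuitionistic fragment does not. Among the extensions of the weak excluded middle law together with its dual there are exactly four. Interpolation is decidable for the finitely axiomatised members of both families. The classification assumes neither Kripke completeness nor the finite model property. Its main step obtains every finite bounded poset by amalgamation from the four-point diamond.

## 1 Introduction

A logic has *Craig interpolation* if every theorem $\varphi\to\psi$ factors into theorems $\varphi\to\theta$ and $\theta\to\psi$, with $\theta$ built from the variables that $\varphi$ and $\psi$ share. Maksimova [9] proved that exactly eight extensions of intuitionistic logic have this property, counting the inconsistent one. The same question has since been asked for many other base logics [5].

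Bi-intuitionistic logic $\mathsf{BiInt}$ adds a subtraction connective: $\varphi-\psi$ holds at a point if some point below it satisfies $\varphi$ and refutes $\psi$. It has Craig interpolation [8]. Maksimova's method does not carry over to its extensions, because that method repeatedly discards everything outside the cone above a point, and subtraction can see the discarded part.

We solve the classification problem above the following axioms, where $\neg\varphi=\varphi\to\bot$ and ${\sim}\varphi=\top-\varphi$:

$$\mathsf{gd}=(p\to q)\vee(q\to p),\qquad \mathsf{gd}^\partial=\neg((p-q)\wedge(q-p)),$$
$$\mathsf{wem}=\neg p\vee\neg\neg p,\qquad \mathsf{wem}^\partial=\neg({\sim}p\wedge{\sim}{\sim}p).$$

Apart from classical logic and the inconsistent logic, the extensions with Craig interpolation are exactly these.

1. Above $\mathsf{gd}^\partial$: the logics of finite chains, of finite binary trees, and of all finite trees.
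2. Above $\mathsf{gd}$: the order duals of these three logics.
3. Above $\mathsf{wem}$ and $\mathsf{wem}^\partial$ together: the logic of finite chains and the logic of all finite bounded posets.

This makes eight logics in total. We do not classify the extensions of $\mathsf{BiInt}$ outside these families.

The logic of finite binary trees is the unexpected entry. Its subtraction-free fragment is a Gabbay–de Jongh logic [6], which is absent from Maksimova's list. So subtraction can restore interpolation. The third item is the hardest. It says that interpolation and one pair of incomparable points force all finite bounded posets to be frames of the logic.

**Related work.** Bezhanishvili, Martins and Moraschini [3] began the study of the extensions of $\mathsf{BiInt}+\mathsf{gd}$ and showed that there are continuum many. Badia [2] characterised the weaker variable separation property for extensions of $\mathsf{BiInt}$. Wolter [12] proved that interpolation fails for many linear tense logics. The logic of chains is Gödel logic with the projection $\Delta$ in another notation. Interpolation for such logics was studied by Baaz and Veith [1], and we claim no novelty for that positive case.

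Our results parallel two earlier classifications. Branching bounds $1,2,\omega$ play the role that cluster sizes play above $\mathsf{S4}$ [11]. The third item resembles the theorem of Day and Ježek [4] that the only non-distributive variety of lattices with amalgamation is the variety of all lattices.

Several techniques are borrowed. The passage from interpolation to amalgamation is Maksimova's [9]. The fibre product proof of interpolation is standard [10]. The reduction to binary branching adapts an idea from [6]. Our last construction uses Kilian's randomisation of a product of permutations [7], and the steps before it use additive secret sharing.

**Outline of the paper.** Sec. 2 introduces amalgams and explains the main obstacle. Sec. 3 treats trees and co-trees, and Sec. 4 treats bounded posets. Sec. 5 concludes. The longer proofs are in App. A.

## 2 Overview of our approach

**Spaces.** A *logic* is an extension of $\mathsf{BiInt}$ closed under substitution, modus ponens and the rule $\varphi/\neg{\sim}\varphi$. We use Esakia's duality for bi-Heyting algebras, as presented in [3, Sec. 2].

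A *space* is a Priestley space in which ${\uparrow}S$ and ${\downarrow}S$ are clopen for every clopen $S$. Variables denote clopen upsets. Finite posets are spaces. Every point of a closed set lies between a minimal and a maximal point of that set. A *morphism* is a continuous monotone map $f$ with $f[{\uparrow}x]={\uparrow}f(x)$ and $f[{\downarrow}x]={\downarrow}f(x)$. We call these the *up* and *down conditions*. Morphisms are dual to homomorphisms, and validity passes to images.

All logics in our proofs contain $\mathsf{wem}^\partial$, which says that each point is above a unique minimal point. Every connected component is then a space with a least point, its *root*. Hence $L$ is the logic of the class $\mathcal K(L)$ of rooted spaces validating $L$. Morphisms between rooted spaces are onto. Reversing the order of all spaces gives the *dual* logic, and this preserves Craig interpolation.

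The following two lemmas are proved in App. A.

**Lemma 1 (Amalgamation).** *Let $L$ contain $\mathsf{wem}^\partial$ and have Craig interpolation. Let $f:A\to C$ and $g:B\to C$ be morphisms in $\mathcal K(L)$, and let $f(a)=g(b)$. There are $D\in\mathcal K(L)$, morphisms $\pi_1:D\to A$ and $\pi_2:D\to B$ with $f\pi_1=g\pi_2$, and points $d\le d'$ with $\pi_1(d)=a$ and $\pi_2(d')=b$.*

We call $D$ an *amalgam over $C$ joining $a$ to $b$*.

**Lemma 2 (Inseparability).** *Let $L$ contain $\mathsf{wem}^\partial$, and let $\varphi\to\psi$ have no interpolant in $L$. There are morphisms $f:A\to C$ and $g:B\to C$ in $\mathcal K(L)$, valuations on $A$ and $B$, and points $a,b$ such that the shared variables are pulled back from $C$, $f(a)=g(b)$, $a\models\varphi$ and $b\not\models\psi$.*

**Shortcuts.** An amalgam maps into the fibre product of $A$ and $B$, but this map need not be a morphism.

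**Example 3.** Take the poset generated by
$$0<z<y_1<y_2<1,\quad 0<z'<x_1<x_2<1,\quad z<x_2,\quad z'<y_2.$$
Collapse $\{0,z,z'\}$ to a point. Forgetting the subscripts then gives a morphism onto the diamond. Forgetting the letters $x,y$ instead gives a morphism onto a four-point chain. The fibre product over the three-point chain is the hexagon. The induced map onto it violates the up condition, since $z$ is not below $x_1$.

The edge $z<x_2$ skips a level. Such shortcuts cannot occur in trees. For bounded posets we make them harmless as follows. We shrink one side of a diamond until it consists of well-behaved points. We then amalgamate two copies with the sides exchanged, so that both sides are well behaved in some copy. This eventually produces the hexagon, and from there we can work with explicit finite posets.

**A note on notation.** A point *sees* a set $S$ if it belongs to ${\downarrow}S$, and is *above* $S$ if it belongs to ${\uparrow}S$. It lies *over* its image under a morphism. After amalgamating, we use the same names for preimages. The statements "every point of $S$ sees $S'$" and "every point of $S$ is above $S'$" pass to preimages.

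The fibres of a morphism onto a finite chain are *levels*. To *refine* a level is to split it by amalgamating with a longer chain. Suppose $f:A\to C$, where $C$ is the two-pronged fork or the diamond, and let $\sigma$ exchange the two atoms of $C$. A *twist* of $A$ over $C$ is an amalgam of $f$ and $\sigma f$. Subscripts $1,2$ refer to the two factors of an amalgam.

## 3 Interpolation for Logics of Trees

A *tree space* is a rooted space in which every ${\downarrow}x$ is a chain. These are the rooted spaces validating $\mathsf{gd}^\partial$ [3].

**Definition 4.** For $k\in\{1,2,\omega\}$, let $\mathsf T_k$ be the logic of the finite trees whose nodes have at most $k$ children. The fork $V_n$ consists of a root and $n$ leaves. The tree $T^+$ is $T$ with a new root added.

For finite $k$, the Gabbay–de Jongh formula
$$\bigwedge_{i=0}^k\Big(\big(p_i\to\bigvee_{j\ne i}p_j\big)\to\bigvee_{j\ne i}p_j\Big)\to\bigvee_{i=0}^kp_i$$
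belongs to $\mathsf T_k$ and fails in $V_{k+1}$ [6]. So no space validating $\mathsf T_k$ has the image $V_{k+1}$.

**Lemma 5.** *Let $x$ be maximal in a clopen subset $S$ of a tree space $A$. Every point strictly above $x$ is above a cover of $x$. If $x$ has at least $n\ge2$ covers, then $V_n$ is an image of $A$. If $V_2$ is not an image of $A$, then $A$ is a chain.*

*Proof.* Put $W=A\setminus{\downarrow}S$. The points strictly above $x$ form the closed set ${\uparrow}x\cap W$, which gives the first claim.

Let $y_1,\dots,y_n$ be covers of $x$. They are minimal in $W$. Choose a clopen downset $D_i$ containing $y_i$ and no other $y_j$. Since pasts are linear, ${\uparrow}(W\cap D_i)$ is both an upset and a downset of $W$. Boolean operations turn these sets into disjoint clopen sets $U_i\ni y_i$ with the same property.

Let $N$ consist of the $z\in{\downarrow}S$ such that every point of ${\uparrow}z\cap{\downarrow}S$ sees every $U_i$. This is a clopen upset of ${\downarrow}S$ containing $x$. Send ${\downarrow}N$ to the root of $V_n$, send $U_i\cap{\uparrow}N$ to leaf $i$ for $i\geq2$, and send the rest to leaf $1$. The up and down conditions are immediate. For monotonicity, let $z\notin{\downarrow}N$ see $U_i\cap{\uparrow}N$. By linearity $z$ is above $N$. Hence $z\in W$, and so $z\in U_i$.

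Finally, suppose $A$ is not a chain. Choose clopen upsets $P,Q$ with $P\setminus Q$ and $Q\setminus P$ nonempty. A maximal point of ${\downarrow}(P\setminus Q)\cap{\downarrow}(Q\setminus P)$ has at least two covers. ∎

The next lemma gives both completeness and interpolation. Its proof is in App. A.

**Lemma 6.** *Let $k\in\{1,2,\omega\}$. Suppose $A,B,C,f,g,a,b$ are as in the conclusion of Lem. 2, with $A$ and $B$ tree spaces. If $k$ is finite, suppose that neither has the image $V_{k+1}$. Then $\varphi\to\psi$ fails in a finite tree whose nodes have at most $k$ children. The size of this tree has a bound computable from $\varphi$ and $\psi$.*

Take $A=B=C$ and $\varphi=\top$. It follows that every tree space validates $\mathsf T_\omega$, and that it validates $\mathsf T_k$ unless it has the image $V_{k+1}$.

For the next two lemmas, $L$ contains $\mathsf{gd}^\partial$ and has Craig interpolation, and $\mathcal K=\mathcal K(L)$.

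**Lemma 7 (Localisation).** *If a nonempty proper clopen upset $W$ of some $A\in\mathcal K$ has a morphism onto a finite tree $T$, then $T^+\in\mathcal K$.*

*Proof.* Suppose first that every point sees $W$. Send $A\setminus W$ to the new root. Let $z\notin W$ be below $w\in W$. Some $w'\le w$ in $W$ lies over the root of $T$, and linearity gives $z<w'$. This proves the up condition, and the other conditions are clear.

Otherwise put $J=A\setminus{\downarrow}W$. Sending $A\setminus{\downarrow}J$ and $J$ to the two leaves, and the rest to the root, is a morphism onto $V_2$. Twist over it. The sets $W_1,W_2$ lie over different leaves. So their union has a morphism onto $T$, and every point sees it. The first case now applies. ∎

**Lemma 8.** *Suppose $\mathcal K$ contains a space with more than one point.*

1. *If a finite tree $T$ is in $\mathcal K$, so is $T^+$. In particular, $\mathcal K$ contains all finite chains.*
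2. *If $V_n\in\mathcal K$, then $\mathcal K$ contains all finite trees whose nodes have at most $n$ children.*
3. *If $V_3\in\mathcal K$, then every $V_n$ is in $\mathcal K$.*

*Proof.* (1) By Lem. 7, the two-point chain is in $\mathcal K$. Amalgamate it with $T$ over a point, joining its top to the root of $T$. Some point then lies over both the top and the root. Let $W$ be the upset generated by all such points. By linearity, the projection $W\to T$ satisfies the down condition. Apply Lem. 7.

(2) Given $T\in\mathcal K$, amalgamate $V_n$ and $T^+$ over the two-point chain, sending just the roots to the bottom. The fibre product consists of $n$ copies of $T$ above a new root. The map to it is a morphism: if a point over the root sees leaf $i$, then by linearity it sees a point over both leaf $i$ and the root of $T$. By induction, $\mathcal K$ contains all complete $n$-ary trees. Their images include all the required trees.

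(3) Let $V_n\in\mathcal K$ with $n\ge3$. Map it onto $V_2$ by identifying $n-1$ leaves, and twist. A maximal point over the root of $V_2$ has at least $n-1$ covers over each leaf of $V_2$. By Lem. 5, $V_{2n-2}\in\mathcal K$. Now $2n-2>n$, and smaller forks are images of larger ones. ∎

**Theorem 9.** *A logic containing $\mathsf{gd}^\partial$ has Craig interpolation iff it is inconsistent, classical, or one of $\mathsf T_1,\mathsf T_2,\mathsf T_\omega$.*

*Proof.* By Lem. 2 and Lem. 6, an implication without an interpolant in $\mathsf T_k$ is not a theorem of $\mathsf T_k$. So these logics have interpolation, as do the classical and inconsistent logics.

Conversely, let $L$ have interpolation and be neither inconsistent nor classical. Put $k=1$ if $V_2\notin\mathcal K$, put $k=\omega$ if $V_3\in\mathcal K$, and put $k=2$ otherwise. Then $\mathsf T_k\subseteq L$ by Lem. 6, and $L\subseteq\mathsf T_k$ by Lem. 8. ∎

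**Corollary 10.** *Exactly five logics containing $\mathsf{gd}$ have Craig interpolation. They are the duals of the logics in Thm. 9.*

## 4 Interpolation for Logics of Bounded Posets

Let $\mathsf{Bd}=\mathsf{BiInt}+\mathsf{wem}+\mathsf{wem}^\partial$. Its rooted spaces are those that also have a top. All spaces in this section are of this kind.

**Lemma 11.** *$\mathsf{Bd}$ has Craig interpolation and is the logic of the finite bounded posets.*

*Proof.* Take the data of Lem. 2, and give $\{(x,y):f(x)=g(y)\}$ the product order. This poset is bounded, and both projections satisfy the up and down conditions. The pulled-back valuation therefore refutes $\varphi\to\psi$ at $(a,b)$.

Replace each point by the set of subformulas of $\varphi\to\psi$ true there, and order these sets by inclusion. The usual filtration induction gives a finite bounded countermodel, so $\varphi\to\psi\notin\mathsf{Bd}$. The case $A=B=C$, $\varphi=\top$ gives the second claim. ∎

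**Definition 12.** The *orthogonal* of a set $S$ is the set $S^\perp$ of points comparable with no point of $S$. A *diamond* in a space is a pair $(X,Y)$ of nonempty clopen sets with $X^\perp=Y$ and $Y^\perp=X$. The poset $R(n,m)$ consists of $n$ pairwise incomparable $m$-point chains, with a bottom and a top added.

A point outside a diamond is comparable with both sides. It either sees both, and we call it *low*, or is above both, and we call it *high*. Thus diamonds correspond to morphisms onto $R(2,1)$. Comparable points of the *middle* $X\cup Y$ lie on the same side.

Every space that is not a chain has a diamond. Indeed, choose clopen upsets $U,V$ with $S=U\setminus V$ and $V\setminus U$ nonempty, and take $(S^{\perp\perp},S^\perp)$.

If $G$ is nonempty, clopen and convex, and contains neither the root nor the top, then
$${\downarrow}G\setminus G,\qquad G\cup G^\perp,\qquad {\uparrow}G\setminus G\tag{1}$$
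are the levels of a morphism onto the three-point chain.

From now on, $L\supseteq\mathsf{Bd}$ has Craig interpolation and $\mathcal K=\mathcal K(L)$.

**Lemma 13.** *If $\mathcal K$ contains a space with more than one point, then it contains all finite chains.*

*Proof.* Any nonempty proper clopen upset gives a morphism onto the two-point chain. Amalgamate two such chains over a point, joining the top of the first to the bottom of the second. Apply (1) to the set of points over this pair. This gives the three-point chain.

Now map the $m$-point chain onto $\{0<1\}$ by sending only its top to $1$. Map the three-point chain there by sending only its bottom to $0$. Any amalgam has a morphism onto the $(m+1)$-point chain, since each point of that chain is determined by one factor. ∎

Until Thm. 23, assume that $\mathcal K$ contains a space that is not a chain. Then it contains $R(2,1)$ and all finite chains. The order duals of its members satisfy the same assumptions, so each lemma below has a dual.

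**Lemma 14.** *Let $A\in\mathcal K$ and let $G\subseteq A$ be as in (1). Some member of $\mathcal K$ mapping onto $A$ has a diamond $(X,Y)$ such that $X\subseteq G$ and no point of $G\setminus X$ is comparable with a point of $X$.*

*Proof.* Amalgamate $A$ and $R(2,1)$ over the chain in (1). Choose an atom of $R(2,1)$ over which some point of $G$ lies. Let $X$ consist of the points of $G$ over that atom.

All other points of the middle level belong to $X^\perp$. Every point outside the middle level is comparable with a point over the other atom. Hence $X^{\perp\perp}=X$, and we take $Y=X^\perp$. ∎

**Lemma 15.** *Some member of $\mathcal K$ has a diamond $(X,Y)$ and a clopen $E\subseteq X$ such that every low point sees $E$, and no point of $E$ is maximal in $X$.*

*Proof.* Start with $R(2,1)$, and refine both its low level and its middle level into two. Call the resulting diamond $(X,Y)$. A maximal low point sees the lower middle level, say within $X$. Let $E$ be the part of $X$ in that level. No point of $E$ is maximal in $X$.

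Let $G$ consist of the points $z$ in the upper low level such that every low point $z'\geq z$ sees $E$. This is a nonempty clopen upset of the low set. By Lem. 14, we may assume that there is a second diamond $(X',Y')$ with $X'\subseteq G$.

Let $H$ be the high set of the second diamond. No point of $H$ is low for $(X,Y)$. Such a point would be above $X'$, hence in $G$, and hence in $X'$ by Lem. 14. Since $X'$ sees $Y$, there is a point $y\in Y\cap H$.

Twist over the second diamond, joining $y$ to $y$. In the twist, that diamond has sides $X'_1,X'_2$ and high set $H$. Put
$$Y^*=Y_1\cap Y_2\cap H,\qquad X^*=(Y^*)^\perp\supseteq X_1\cup X_2.$$
A point of $H$ that sees $Y_i$ belongs to $Y_i$. So the point $d$ of Lem. 1 lies in $Y^*$, and $Y^*$ is nonempty.

For the same reason, a point outside $Y^*$ that sees $Y^*$ is outside $H$. It therefore sees $X'_1\cup X'_2$, and hence $E_1\cup E_2$. A point outside $Y^*$ that is above $Y^*$ is high for some $(X_i,Y_i)$, so it is above $X_i$. Consequently $(X^*,Y^*)$ is a diamond, and $E_1\cup E_2$ has the required properties. ∎

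**Lemma 16.** *For each $m\ge2$, some member of $\mathcal K$ has levels $0,\dots,m+1$ and a diamond $(X,Y)$ whose middle consists of levels $1,\dots,m$, such that every low point sees $X$ at level $1$ and every high point is above $Y$ at level $m$.*

*Proof.* Amalgamate the spaces given by Lem. 15 and its dual over $R(2,1)$. We obtain $E\subseteq X$ as before. We also obtain a clopen $E'\subseteq Y$, containing no minimal point of $Y$, such that every high point is above $E'$.

Refine the middle into two levels. Let $X^-$ consist of the points of $X$ that are in the lower level or see $E$. Let $Y^+$ consist of the points of $Y$ that are in the upper level or are above $E'$. Put $X^+=X\setminus X^-$ and $Y^-=Y\setminus Y^+$.

The minimal points of each side lie in its minus part, and the maximal points lie in its plus part. So the low set, $X^-\cup Y^-$, $X^+\cup Y^+$ and the high set are levels. Refine each of the two middle ones into $m-1$ levels.

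Finally, give all of $X^-$ level $1$, and number the levels in $X^+$ by $2,\dots,m$. Number those in $Y^-$ by $1,\dots,m-1$, and give all of $Y^+$ level $m$. ∎

**Lemma 17.** *$R(2,m)\in\mathcal K$ for all $m\geq 1$.*

*Proof.* Take two spaces from Lem. 16 with $m+1$ middle levels. Refine the high level of the first and the low level of the second into two. Both now have levels $0,\dots,m+3$. Their middles occupy levels $1,\dots,m+1$ and $2,\dots,m+2$, respectively.

Amalgamate over this chain, joining a level $2$ point of $X_1$ to a level $2$ point of $Y_2$. Then $Y^*=X_1\cap Y_2$ is nonempty. Its orthogonal $X^*$ contains all other points of levels $2,\dots,m+1$. By Lem. 16:

- Every point of level $0$, and every point of $X_1$ at level $1$, sees $X_1\cap X_2$ at level $2$.
- Every point of level $m+3$, and every point of $Y_2$ at level $m+2$, is above $Y_1\cap Y_2$ at level $m+1$.

These cases include all points outside $Y^*$ that are comparable with a point of $Y^*$. So $(X^*,Y^*)$ is a diamond. The remaining points of level $1$ lie in $Y_1$, and so see $X^*$ at level $2$. Dually, the remaining points of level $m+2$ are above $X^*$ at level $m+1$.

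Label each point of $X^*$ by its level, raised to $2$ or lowered to $m+1$ if necessary. This is a morphism from $X^*$ onto an $m$-point chain. Every low point sees the first label, and every high point is above the last. Twist over $(X^*,Y^*)$, and label each side using the factor in which it is $X^*$. The result is a morphism onto $R(2,m)$. ∎

We now turn to explicit finite posets.

**Definition 18.** Let $Q$ be a finite bounded poset. A *register* on $Q$ has a finite nonempty set of values and a convex *lifetime* in $Q$, containing neither bottom nor top.

A family of registers determines a *register frame*. Its points are the pairs $(q,x)$, where $x$ assigns values to the registers alive at $q$. We put $(q,x)\le(q',x')$ iff $q\le q'$ and $x,x'$ agree on the registers alive at both.

A *step* of $Q$ is a covering pair. A register is *born* on a step entering its lifetime, and *dies* on a step leaving it.

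The order of a register frame is generated by the comparabilities over steps. To see this, follow a maximal chain from $q$ to $q'$, keeping each register constant. It therefore suffices to check the up and down conditions over steps.

**Lemma 19.** *Suppose $R(n,m)\in\mathcal K$ for all $m$. Then $\mathcal K$ contains every register frame over a chain whose registers have at most $n$ values, provided no two are born on the same step and no two die on the same step.*

*Proof.* A frame with one register is obtained from some $R(n',m)$, $n'\le n$, by refining the bottom and top levels. Add registers one at a time, amalgamating over the chain. On each step at most one factor has a birth. Lift the desired step upwards in that factor. The values in the other factor are then forced. This proves the up condition, and the down condition is dual. ∎

Fix positive integers $k_0,\dots,k_{t-1}$. Let $T$ be the tree of height $t$ whose nodes at depth $i<t$ have $k_i$ children. Let $Q_T$ be the register frame over the chain of *times* $-2,-1,\dots,2t+1$ with a $k_i$-valued register alive on $[i+1,t+i]$ for each $i<t$. We identify the points of $Q_T$ at times $0,\dots,t$ with the nodes of $T$.

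Given finite nonempty sets $Z_w$ for the non-leaf nodes $w$, let $Q_T[Z]$ be the register frame over $Q_T$ with a $Z_w$-valued register alive on $\{v\in T:v\le w\}$ for each $w$. Here many registers can die on one step, and that step can leave a branching node.

**Lemma 20.** *Suppose $R(n,m)\in\mathcal K$ for all $m$, where $n\ge k_i$ for all $i$ and $n\ge\prod_w|Z_w|$. Then $Q_T[Z]\in\mathcal K$.*

The proof is in App. A. The binary case of this lemma lets us increase $n$.

**Lemma 21.** *$R(n,m)\in\mathcal K$ for all $n,m\geq1$.*

*Proof.* An *$m$-source* is a space with levels $0,\dots,m+1$ and a continuous colouring of levels $1,\dots,m$ by $\mathbb Z_3$, satisfying two conditions. Comparable coloured points have the same colour, and every point of level $0$ sees all three colours at level $1$. We first construct one.

Let $T$ have a stem of $m$ nodes followed by two branches of $m+1$ nodes. Use one binary register, alive on the stem and the first $m$ nodes of the second branch. Its frame is in $\mathcal K$ by Lem. 17 and Lem. 20. For $i\in\{0,1\}$ and $1\le j\le m$, write $p^i_j$ for the points over the stem, $c_j$ for those over the first branch, and $y^i_j$ for those over the second. The covers of $p^i_m$ are $c_1$ and $y^i_1$.

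Put the points of negative time and all $p^0_j$ at level $0$. Put $y^0_j,p^1_j$ at level $j$, and everything else at level $m+1$. This is a morphism onto a chain. Amalgamate over it with $R(2,m)$. A point over $p^0_m$ then sees both chains of $R(2,m)$ at level $1$. It can do so only over $y^0_1$.

Now change the levels, keeping level $0$. Put all $p^1_j$ at level $1$, put $c_j,y^0_j,y^1_j$ at level $j$, and put the rest at level $m+1$. This is again a morphism. Colour a point over $y^0_j$ by $0$ or $1$, according to its chain in $R(2,m)$. Colour the other points of levels $1,\dots,m$ by $2$. Every point of level $0$ sees a point over $p^0_m$, so this is an $m$-source.

Next take an $(m+1)$-source with colouring $\alpha$, and an order dual of the same kind with colouring $\beta$. Refine the bottom level of the first and the top level of the second into two. Amalgamate over levels $0,\dots,m+3$. Thus $\alpha$ is defined on levels $2,\dots,m+2$, and $\beta$ on levels $1,\dots,m+1$.

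A point of level $1$ sees all values of $\alpha$ at level $2$, with $\beta$ unchanged. The dual statement holds at level $m+2$. Therefore $\alpha+\beta$, on levels $2,\dots,m+1$, defines a morphism onto $R(3,m)$.

Finally, let $R(n,m)\in\mathcal K$ with $n\ge3$. Map it onto $R(2,1)$, sending $n-1$ chains to one side, and twist. Labelling each side by the factor that splits it gives $R(2n-2,m)$. Smaller values of $n$ are obtained by taking images. ∎

All frames $Q_T[Z]$ are now available. One further amalgam gives any prescribed poset.

**Lemma 22.** *Every finite bounded poset is in $\mathcal K$.*

The proof is in App. A.

**Theorem 23.** *A logic containing $\mathsf{Bd}$ has Craig interpolation iff it is inconsistent, classical, $\mathsf T_1$ or $\mathsf{Bd}$.*

*Proof.* These four logics have interpolation by Thm. 9 and Lem. 11. Let $L\supseteq\mathsf{Bd}$ have interpolation and be neither inconsistent nor classical. If all members of $\mathcal K(L)$ are chains, then $L=\mathsf T_1$ by Lem. 6 and Lem. 13. Otherwise $L=\mathsf{Bd}$ by Lem. 11 and Lem. 22. ∎

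**Corollary 24.** *Let $L_0$ be $\mathsf{BiInt}+\mathsf{gd}$, $\mathsf{BiInt}+\mathsf{gd}^\partial$ or $\mathsf{Bd}$. It is decidable, given $\chi$, whether $L_0+\chi$ has Craig interpolation.*

*Proof.* The listed logics are decidable, by the size bounds in Lem. 6 and the filtration in Lem. 11. By duality we may omit $\mathsf{gd}$. The logic $L_0+\chi$ equals $L_0$ iff $\chi\in L_0$. It equals another listed logic $L$ iff $\chi\in L$ and $\chi$ fails in the following poset.

| $L$ | Poset |
|---|---|
| inconsistent | one point |
| classical | two-point chain |
| $\mathsf T_1$, above $\mathsf{gd}^\partial$ | $V_2$ |
| $\mathsf T_2$ | $V_3$ |
| $\mathsf T_1$, above $\mathsf{Bd}$ | $R(2,1)$ |

Indeed, this poset refutes $L$, and it is an image of every rooted space of $L_0$ that refutes $L$. The last three rows follow from Lem. 6 and the remarks after Def. 12. For the second row, take a nonempty proper clopen upset $U$ of the space $A$, and send $U\cup(A\setminus{\downarrow}U)$ to the top. ∎

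## 5 Conclusion and Future work

We have classified Craig interpolation above either linearity axiom, and above the two weak excluded middle laws together. In each family the list is finite and membership in it is decidable.

We do not know whether only finitely many extensions of $\mathsf{BiInt}$ have Craig interpolation. The next case is that of a single weak excluded middle law. Our proof uses both bounds of a space when it turns an orthogonal pair into a morphism onto the diamond. Without a top, some maximal points may be above only one side, and Lem. 14 and Lem. 15 would need replacements.

## A Proofs

### Proof of Lemma 1

Introduce a variable for each clopen upset of $A$ and of $B$. Identify the variables for $f^{-1}[W]$ and $g^{-1}[W]$ whenever $W$ is a clopen upset of $C$. Formulas in the shared variables have the same truth value at $a$ and $b$.

By interpolation, no $A$-formula true at $a$ implies in $L$ a $B$-formula false at $b$. So the joint Lindenbaum algebra has a prime filter $d_0$ containing all formulas of the first kind and none of the second. Let $D$ be its component in the dual space.

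If an $A$-formula $\chi$ holds throughout $A$, then $\neg{\sim}\chi$ holds at $a$, and hence at $d_0$. If a $B$-formula $\chi$ holds throughout $B$, then ${\sim}\chi$ fails at $b$, and hence at $d_0$. In either case $\chi$ holds at the root of $D$, and so throughout $D$.

The variables therefore define homomorphisms from the algebras of $A$ and $B$ to that of $D$, which agree on the algebra of $C$. Their duals satisfy $f\pi_1=g\pi_2$, $\pi_1(d_0)\ge a$ and $\pi_2(d_0)\le b$. The down and up conditions give $d\le d_0\le d'$ as required. ∎

### Proof of Lemma 2

Take the Lindenbaum algebras in the variables of $\varphi$, of $\psi$, and in the shared variables. Let $f,g$ be dual to the inclusions of the third into the first two.

The shared consequences of $\varphi$ do not imply $\psi$. So some prime filter $b$ contains them and omits $\psi$. The shared formulas outside $b$ form an ideal, and $\varphi$ implies none of them. So some prime filter $a_0$ contains $\varphi$ and satisfies $f(a_0)\le g(b)$. The up condition gives $a\ge a_0$ with $f(a)=g(b)$. Restrict to the components of these points. ∎

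### Proof of Lemma 6

The *type* of $x\in A$ is the set of subformulas of $\varphi$ true at $x$. Its *history* is the set of types of the points in ${\downarrow}x$, a finite chain under inclusion. Use $\psi$ in the same way for $B$. The points with a given history form a clopen set. If $x\le x'$, then the history of $x$ is an initial segment of that of $x'$, and every intermediate segment is the history of a point between them.

Let $P=\{(x,y):f(x)=g(y)\}$, with the product order. A *state* is the pair of histories of a member of $P$. A *successor* of a state is a different state that extends each history by at most one type.

**Claim 1.** Comparable members of $P$ are linked by a finite chain in $P$ along which each change of state passes to a successor.

Let $(x,y)\le(x',y')$, and suppose that the first history grows by at least two types. Choose $x''$ between $x$ and $x'$ with a strictly intermediate history. The down condition gives $y''\le y'$ with $g(y'')=f(x'')$. It is comparable with $y$. If $y''<y$, then $f(x'')=g(y)$, so we may replace $y''$ by $y$. Thus $(x'',y'')$ lies between the given pairs. The second history is symmetric, and induction on the total growth proves the claim.

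**The case $k=\omega$.** Let $M$ be the finite tree of sequences of states that start at the state of the roots and proceed by successors. Interpret the variables by the last types in the last state. The two types agree on shared variables.

By induction, a subformula holds at a sequence iff it belongs to the corresponding last type. For subtraction, the types along the sequence are exactly those in the history. For a false implication, take a witness in $A$ or $B$, lift it to $P$, and apply Claim 1. True implications persist because types grow. By Claim 1, some sequence ends at the state of $(a,b)$, and it refutes $\varphi\to\psi$.

**The case $k=1$.** By Lem. 5, $A$ and $B$ are chains, so they have tops. Keep one branch of $M$ that passes through the state of $(a,b)$ and ends at the state of the tops. It passes through all types of both chains in order, so the same induction applies.

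**The case $k=2$.** Call an implication *pending* at a state if it is absent from the relevant last type, but that type is not itself a witness to its failure.

**Claim 2.** Every state has a set of at most two successors such that each pending implication is absent from the relevant last type of one of them.

Let the state be $(u,v)$. If it has successors of both forms $(u,v')$ and $(u',v)$, these suffice. By symmetry, assume that it has none of the form $(u',v)$.

Choose $(x,y)$ maximal in the closed set of pairs with this state. Let $S$ be the set of first changes of state on chains, as in Claim 1, from $(x,y)$ to pairs strictly above it. Every member of $S$ properly extends $v$.

The point $y$ is maximal among points with history $v$. Otherwise we could lift a larger such point to $P$ and obtain a member of $S$ preserving $v$. By Lem. 5, $y$ has at most two covers. Their histories are exactly the second components of the members of $S$. Each pending implication from $\psi$ fails at one of these covers.

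If some member of $S$ preserves $u$, it accounts for all pending implications from $\varphi$. Take it, together with a member of $S$ for the other second component, if there is one.

Otherwise the same reasoning applies to $x$. Then $S$ is a relation between the histories of the covers of $x$ and those of the covers of $y$, and it is total on both sides. Both sides have at most two elements, so at most two pairs of $S$ cover them. This proves the claim.

Replace each vertex of $M$ by a chain of copies. Attach the children selected by Claim 2 to the last copy, and attach each other child to a separate earlier copy. The resulting tree has at most two children at each node. Claim 2 supplies the witnesses for implications at the last copy, and hence at all copies. The rest of the induction is unchanged.

The number of states is bounded computably in $\varphi$ and $\psi$, which gives the size bound. ∎

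### Proof of Lemma 20

Regard each $Z_w$ as a cyclic group, and put $Z=\prod_wZ_w$. Add to $Q_T$ a $Z$-valued register $\varepsilon$ alive at times $0,\dots,2t$. The resulting frame is in $\mathcal K$ by Lem. 19.

For a non-root node $u\in T$ with parent $v$, divide $Q_T$ into four levels:

- level $0$ is the bottom;
- level $1$ consists of the other points strictly below $v$;
- level $3$ is ${\uparrow}u$;
- level $2$ is the rest.

This is a morphism, because $Q_T$ has a top and a unique point at time $-1$. Amalgamate successively with $R(|Z|,2)$ over these chains, once for each $u$.

In the resulting $D\in\mathcal K$ there is a $Z$-valued function $\beta_u$ for each $u$. It is defined over the non-bottom points of $Q_T$ outside ${\uparrow}u$, and it agrees at comparable points of its domain. Moreover, $v$ is the only point of level $2$ below $u$. Hence:

$(*)$ Below any point over $u$ there is a point over $v$ with any prescribed value of $\beta_u$.

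Let $B(w)$ be the set of nodes $u\not\le w$ whose parent is $\le w$. Over the lifetime of the register for $w$, put
$$x_w=\varepsilon_w+\sum_{u\in B(w)}\beta_{u,w},$$
where the subscript $w$ selects a coordinate of $Z$. All summands are defined there. This gives a continuous monotone map $D\to Q_T[Z]$.

Births occur only on the step from time $-1$ to the root of $T$. On that step all $\beta_u$ stay fixed and $\varepsilon$ can be chosen freely. This proves the up condition.

Deaths occur only on steps from a node $v$ to a child $u$. The registers dying there are exactly those for which $u\in B(w)$. For such a $w$, every other $u'\in B(w)$ satisfies $u'\not\le u$. So $\beta_{u'}$ is defined at both ends of the step and stays fixed, as does $\varepsilon$. By $(*)$, we can prescribe all the dying values $x_w$ at once. This proves the down condition. ∎

### Proof of Lemma 22

Let $F$ be a finite bounded poset with $N+1\ge2$ points. Choose a linear extension $r:F\to\{0,\dots,N\}$, put $t=2N$, and define
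$$F_s=\{x\in F:r(x)\le s\le r(x)+N\}\qquad(0\le s\le t).$$
Then $F_0$ contains only the bottom, and $F_t$ only the top.

If $x\in F_s$ and $y>x$, we can reach $y$ by a weakly increasing path through consecutive layers: stay at $x$ until time $\max(s,r(y)-1)$, then move to $y$. Dually, we can reach every $y<x$ by going backwards.

Let $\Omega$ be the set of sequences $z_0\le\dots\le z_t$ with $z_s\in F_s$. By the preceding paragraph, every pair $x\le y$ with $x\in F_s$ and $y\in F_{s+1}$ occurs in such a sequence. Let $\Gamma$ be the symmetric group on $\Omega$, and let $\Gamma_s$ be the subgroup preserving coordinate $s$. This subgroup is transitive on the sequences with a given coordinate $s$.

**Two register frames.** Let $T$ have height $t+1$. A node $w$ of depth $s<t$ has a child $wh$ for each $h\in\Gamma_s$, and a node of depth $t$ has one child. Define frames $A$ and $C$ of the form $Q_T[Z]$ as follows.

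- In $A$, the register at a node $w$ of depth $s\le t$ holds $\beta_w\in\Gamma$. If $s<t$, it also holds $j_w\in\Gamma_{s+1}$.
- In $C$, the register at a node $w$ of depth $s<t$ holds $j_w\in\Gamma_{s+1}$ and an element $\omega_{wh}\in\Gamma$ for every child $wh$. At depth $t$ it is trivial.

Both frames are in $\mathcal K$ by Lem. 20 and Lem. 21. Define $f,g:A\to C$ to preserve the point of $Q_T$ and all $j_w$, and to set
$$f:\ \omega_{wh}=\beta_{wh}\,j_w\,h\,\beta_w^{-1},\qquad\qquad g:\ \omega_{wh}=\beta_{wh}\,\beta_w^{-1}.$$

Both maps are monotone. Under either map, a point of $A$ over a node $v$ of depth at most $t$ corresponds bijectively to its image together with an arbitrary value of $\beta_v$. This gives the up condition on the only step with births.

For the down condition on a step $v<vh$, solve the displayed equation for $\beta_v$. The remaining $\beta_w$ are then determined, and they agree with those already given above $vh$. On a step from depth $t$, choose $\beta_v$ arbitrarily. Thus $f$ and $g$ are morphisms.

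**The amalgam.** Let $D$ be an amalgam of $f$ and $g$. Write $\beta_w$ and $\gamma_w$ for the values in its two factors, and put $\mu_w=\beta_w^{-1}\gamma_w$. Equating the two expressions for $\omega_{wh}$ gives
$$\mu_{wh}=j_w\,h\,\mu_w.\tag{2}$$

Fix $z^*\in\Omega$. Label a point over a node $v$ of depth $s\le t$ by $(\mu_vz^*)_s\in F_s$. Label points of earlier time by the bottom of $F$, and points of later time by the top. This labelling is continuous, since it factors through $A\times A$. We show that it is a morphism onto $F$.

*Monotonicity.* For $z\in\Omega$, $h\in\Gamma_s$ and $j\in\Gamma_{s+1}$,
$$(jhz)_{s+1}=(hz)_{s+1}\ge(hz)_s=z_s.$$
Let $d\le d'$ lie over nodes $v\le v'$ of depth at most $t$. The value of $\mu_{v'}$ is the same at $d$ and $d'$. Apply (2) at $d$ along the path from $v$ to $v'$. The inequality shows that the label cannot decrease.

*Up condition.* Let $d$ lie over a node $v$ of depth $s<t$, with label $x$. Let $x\le y\in F_{s+1}$. Choose $h\in\Gamma_s$ with $(h\mu_vz^*)_{s+1}=y$. There is a point $d'\ge d$ over $vh$. By (2), its label is $y$.

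*Down condition.* Let $d$ lie over a node $vh$ of depth $s+1\le t$, with label $y$. Let $y\ge x\in F_s$, and put $z=\mu_{vh}z^*$. Choose $j\in\Gamma_{s+1}$ with $(j^{-1}z)_s=x$. The morphism $D\to C$ gives a point $d'\le d$ over $v$ with $j_v=j$. By (2), its label is $(h^{-1}j^{-1}z)_s=x$.

Iterating along the paths through the layers $F_s$ gives both conditions for all points of times $0,\dots,t$. Every earlier point sees a point of time $0$, and every later point is above a point of time $t$. So the conditions hold throughout $D$, and $F\in\mathcal K$. ∎
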